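\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{defi}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}

\newcommand{\acl}{\mathrm{acl}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\AutL}{\mathrm{Autf}_{\mathrm{L}}}
\newcommand{\AutKP}{\mathrm{Autf}_{\mathrm{KP}}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\eq}{^\mathrm{eq}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\Mon}{\mathfrak{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\wt}{\widetilde}

\begin{document}
\title{On Lascar groups which survive every small expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct an $\omega$-categorical structure none of whose
$\omega$-categorical expansions has the small index property. The
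obstruction is a Lascar group: every small expansion of its theory
fails to be $G$-compact over some imaginary element.
\end{abstract}

\section{Introduction}

An $\omega$-categorical theory need not be $G$-compact. This was shown
by Ivanov~\cite{Iv}, and again by Casanovas, Pel\'aez and
Ziegler~\cite{CPZ}, who transferred the many-sorted example
of~\cite{CLPZ} to one sort. An $\omega$-categorical structure need not
have the small index property either, by examples of Cherlin and
Hrushovski (see~\cite{La}) and of Evans and Hewitt~\cite{EH}. In these
examples the obstruction is a sequence of circles or a profinite
quotient. It disappears when suitable imaginaries are named, and naming
them preserves $\omega$-categoricity. So one might hope that every
$\omega$-categorical structure is a reduct of one in which neither
phenomenon occurs.

We show that this is not the case. Our main result,
Theorem~\ref{main}, gives a many-sorted $\omega$-categorical theory
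$T^\ast$ such that every small theory which interprets $T^\ast$ fails
to be $G$-compact over some element $t$ of the interpreted structure.
In fact the closure of the identity in the Lascar group over $t$ maps
onto $\ZZ_2/\ZZ$, where $\ZZ_2$ is the group of $2$-adic integers. The
transfer theorem of~\cite{CPZ} then yields a one-sorted example
(Corollary~\ref{onesorted}). Its automorphism group is oligomorphic,
and every closed oligomorphic subgroup of it has $2^{2^{\aleph_0}}$
subgroups of countable index.

The closest earlier result about all expansions of a structure is due
to Evans, Hubi\v{c}ka and Ne\v{s}et\v{r}il~\cite{EHN}. They found an
$\omega$-categorical structure with no $\omega$-categorical expansion
whose automorphism group is amenable. Amenability implies
$G$-compactness~\cite{KP}, so our example has this property too. Their
example can be taken to be simple, and is then $G$-compact over every
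set. Further structures without precompact Ramsey expansions appear
in~\cite{BHJN} and, in a finite relational language, in~\cite{BHK}. A
finitely homogeneous structure without the small index property is
announced in~\cite{CFKP}.

From~\cite{EHN} we take the idea that an invariant choice can make the
closure of a finite set too large. Our way of arranging this is a
count in trees. In Section~\ref{section:trees} we describe a rooted
tree with a circle at each node, in which $m$ leaves generate at most
$m-1$ elements of a second sort. In Section~\ref{section:tower} these
elements become the leaves of a new tree, and so on. Each step loses
an element, which makes the resulting tower $\omega$-categorical. In
Section~\ref{section:expansions} we show that once all the circles are
cut open, two leaves can generate two elements. Then a pair can reach
every level, and there are $2^{\aleph_0}$ types. So in a small
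expansion some circle remains uncut. Its finite covers produce the
Lascar group in Section~\ref{section:lascar}. This use of circles
goes back to~\cite{CLPZ}; for inverse systems of circles see
also~\cite{KPS}.

The parameter $t$ is an ordinary element in the many-sorted example
and an imaginary in the one-sorted example. We do not know whether it
can be dispensed with, nor whether there is a finitely homogeneous
example.

All languages are countable and all interpretations are without
parameters. A complete theory is \emph{small} if it has only countably
many types of finite tuples over $\emptyset$.

\section{Two structures built from trees}
\label{section:trees}

By a \emph{plane tree} we mean a finite tree whose vertices have
degree at most $1$ (the leaves) or degree $3$ (the inner vertices),
with a cyclic order on the edges at each inner vertex. Walking around
the tree gives a circular order on the leaves. Three distinct leaves
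have a median $\mu(a,b,c)$, which is an inner vertex. We regard a plane
tree as a two-sorted structure with this circular order and the graph
of $\mu$. A set of leaves spans a plane subtree, after vertices of
degree $2$ are suppressed.

To add a leaf to a plane tree with at least two leaves, one subdivides
an edge and attaches the leaf on one of its two sides. Any two such
operations can be performed together. Hence plane trees have the
amalgamation property. Let $\Delta=(Q,V)$ be their Fra\"{\i}ss\'e
limit, one of the treelike structures of Cameron~\cite{Ca}. Here $Q$
is the set of leaves, which we now call \emph{points}, and $V$ is the
set of inner vertices. Isomorphisms between finite plane subtrees
extend to automorphisms. So $\Delta$ is $\omega$-categorical, and
$H=\Aut(\Delta)$ acts faithfully and transitively on $Q$. The circular
order on $Q$ is dense.

An \emph{arc} of a circular order is an open interval $(c_1,c_2)$ with
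$c_1\neq c_2$.

\begin{defi}\rm
An arc $J$ of $Q$ \emph{encloses} a pair of distinct points $a,b\in J$
if $\mu(a,b,c)$ has the same value for all $c\notin J$. This value is
denoted by $\mu_J(a,b)$.
\end{defi}

\begin{lemma}\label{delta}
\begin{enumerate}
\item If $A\subseteq Q$ has $k\geq2$ elements, then
  $|\acl(A)\cap V|\leq k-2$.
\item For every arc $J$, the partial function $\mu_J$ takes infinitely
  many values.
\end{enumerate}
\end{lemma}
\begin{proof}
1. The tree spanned by $A$ has $k-2$ inner vertices. Let $v\in V$ be
any other vertex. Adding points to $A$ one at a time, we find a finite
$B\supseteq A$ such that $v$ arises by attaching one further point to
an edge of the tree spanned by $B$. Attaching $n$ points to this edge,
all on the same side, gives $n$ distinct conjugates of $v$ over $B$.
So $v\notin\acl(A)$.

2. Let $J=(c_1,c_2)$. Attach a point $a\in J$ to the edge between
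$c_1$ and $c_2$, and then attach a point $b$ to the edge which ends in
$a$. Let $v=\mu(a,b,c_1)$. A further point attached to one of the three
edges at $v$ lies in $J$. So any further point outside $J$ is attached
to the path from $c_1$ to $c_2$. Therefore $J$ encloses $a,b$ and
$\mu_J(a,b)=v$. By 1, $v$ has infinitely many conjugates over
$c_1,c_2$, and all of them are values of $\mu_J$.
\end{proof}

We now put a copy of $\Delta$ at each node of a dense rooted tree.
(For this kind of construction see~\cite{Ca} and~\cite{DMW}.) Fix
$q_0\in Q$. Let $\Omega$ be the set of functions $s\colon I\to Q$
which take the value $q_0$ at all but finitely many places, where $I$
is either $\QQ$ or $\{r\in\QQ:r<\lambda\}$ for some $\lambda\in\QQ$.
Ordered by inclusion, $\Omega$ is a dense tree with meets $s\wedge s'$
and without a least element. Let $L$ be the set of its maximal
elements, the \emph{leaves}, and let $N=\Omega\setminus L$ be the set
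of \emph{nodes}.

If $t<s$ and $t$ has domain $\{r:r<\lambda\}$, we call
$d_t(s)=s(\lambda)$ the \emph{direction} of $s$ at $t$. Two elements
above $t$ have the same direction if and only if their meet is
strictly above $t$. Each direction contains infinitely many nodes and
infinitely many leaves. An order automorphism $g$ of $\Omega$ induces
for each node $t$ a permutation $g_t$ of $Q$, given by
\[g_t(d_t(s))=d_{gt}(gs).\]
Let $G$ be the group of those $g$ for which all $g_t$ belong to $H$.

\begin{lemma}\label{extension}
Let $f\colon F\to F'$ be an order isomorphism between finite
meet-closed subsets of $\Omega$ which maps leaves to leaves and nodes
to nodes. Suppose that for each node $t\in F$ we are given $h_t\in H$
such that $h_t(d_t(s))=d_{ft}(fs)$ for all $s\in F$ with $s>t$. Then
$f$ extends to some $g\in G$ with $g_t=h_t$ for all nodes $t\in F$.

Moreover, every $s\in\Omega\setminus F$ has infinitely many images
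under such extensions.
\end{lemma}
\begin{proof}
By back and forth it suffices to add a given $s\notin F$ to the
domain, with infinitely many choices for its image. This is clear if
$F$ is empty. Otherwise put $u=\max\{s\wedge a:a\in F\}$.

Suppose that $u\in F$. Then $u<s$, and no element of $F$ lies above
$u$ in the direction $d_u(s)$. So no element of $F'$ lies above $fu$
in the direction $h_u(d_u(s))$. Send $s$ to any element in this
direction which is a leaf if $s$ is a leaf and a node if $s$ is a
node. In the latter case choose $h_s\in H$ arbitrarily.

Suppose that $u\notin F$. Let $a$ be the least element of $F$ above
$u$. The elements of $F$ strictly below $a$ are below $u$. Send $u$ to
any of the infinitely many nodes $u'<fa$ which lie strictly above the
images of these elements. Since $H$ is transitive on $Q$, there is
$h_u\in H$ with $h_u(d_u(a))=d_{u'}(fa)$. The hypotheses now hold for
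$F\cup\{u\}$. If $s\neq u$, continue as in the first case. Different
choices of $u'$ give different images of $s$, because $u$ is
determined by $s$ and $F$.
\end{proof}

\begin{defi}\rm
Let $O$ be the disjoint union of $N$ and $N\times V$, and let $G$ act
on $N\times V$ by $g(t,v)=(gt,g_tv)$. We denote by $\Gamma$ the
structure with sorts $L$ and $O$ which has a relation for each
$G$-orbit of finite tuples.
\end{defi}

\begin{lemma}\label{gamma}
$\Gamma$ is $\omega$-categorical and ultra-homogeneous, and
$\acl(\emptyset)=\emptyset$. Furthermore:
\begin{enumerate}
\item $\acl(A)\cap L=A\cap L$ for every finite $A\subseteq\Gamma$.
\item $|\acl(A)\cap O|\leq|A|-1$ for every finite non-empty
  $A\subseteq L$.
\end{enumerate}
\end{lemma}
\begin{proof}
For a finite tuple or set $A$ in $\Gamma$, let $F$ be the meet-closure
of the leaves and nodes occurring in $A$, including first coordinates
of pairs $(t,v)$. Then $|F|\leq2|A|$. By Lemma~\ref{extension}, the
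orbit of a tuple $A$ is determined by the following data: the
isomorphism type of $F$, labelled by the entries of $A$, and, for each
node $t\in F$, the $H$-orbit of the tuple formed by the directions of
$F$ at $t$ and the $v$ with $(t,v)$ in $A$. So $G$ has finitely many
orbits in each arity. It follows that $\Gamma$ is $\omega$-categorical
and ultra-homogeneous.

Apply Lemma~\ref{extension} with $f$ and all $h_t$ the identity. It
shows that no element of $\Omega\setminus F$ is algebraic over $A$,
and hence neither is any $(t,v)$ with $t\notin F$. This gives
$\acl(\emptyset)=\emptyset$ and 1.

Now let $A\subseteq L$ be non-empty. At each node $t\in F$ the
elements of $F$ occupy $k_t\geq2$ directions. Since $F$ is a finite
rooted tree with $|A|$ leaves,
\[\sum_{t\in F\cap N}(k_t-1)=|A|-1.\]
In Lemma~\ref{extension} we may take $f$ to be the identity and $h_t$
any element of $H$ fixing these $k_t$ directions. By
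Lemma~\ref{delta}, at most $k_t-2$ pairs $(t,v)$ are algebraic over
$A$. Together with $t$ itself this makes at most $k_t-1$ elements of
$O$ for each $t$, which proves 2.
\end{proof}

All $G$-invariant relations are $0$-definable in $\Gamma$. The
directions at a node $t$ can be regarded as classes of leaves above
$t$. They form an interpretable set $Q_t$, and $(Q_t,\{t\}\times V)$
is a copy of $\Delta$ which is interpreted in $\Gamma$ uniformly in
$t$. We use the notation $\mu_J$ in these copies too. So if $J$ is an
arc of $Q_t$, the values of $\mu_J$ lie in $\{t\}\times V\subseteq O$.

\section{Amalgamation and the theory $T^\ast$}
\label{section:tower}

Consider the language with sorts $S_0,S_1,\ldots$ which has, for each
$j$, a unary predicate $P_j$ on $S_j$ and a separate copy of the
language of $\Gamma$, with $S_j$ in the role of $L$ and $S_{j+1}$ in
the role of $O$. For a structure $A=(A_0,A_1,\ldots)$, the
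\emph{$j$-th layer} is $(A_j,A_{j+1})$ in the $j$-th copy of the
language of $\Gamma$.

\begin{defi}\rm
A structure is \emph{admissible} if it has finitely many elements
altogether and each of its layers embeds in $\Gamma$. Let $\K$ be the
class of admissible structures whose layers are isomorphic to
algebraically closed subsets of $\Gamma$.
\end{defi}

There is no condition on the $P_j$. The class $\K$ has countably many
isomorphism types and contains the empty structure. As $\Gamma$ is
ultra-homogeneous, every embedding into $\Gamma$ of a layer of a member
of $\K$ has algebraically closed image.

\begin{lemma}\label{amalgamation}
Every admissible structure extends to a member of $\K$, and $\K$ has
the amalgamation property.
\end{lemma}
\begin{proof}
Let $B$ be admissible. We construct an extension $D$, starting with
$D_0=B_0$. Given a finite set $D_j\supseteq B_j$, embed
$(B_j,B_{j+1})$ in $\Gamma$ and identify the elements of
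$D_j\setminus B_j$ with distinct further leaves. Put
\[D_{j+1}=\acl(D_j\cup B_{j+1})\cap O.\]
By Lemma~\ref{gamma}, $(D_j,D_{j+1})$ is finite and algebraically
closed, and we take it as the $j$-th layer. For large $j$ the set
$B_{j+1}$ is empty, so either $|D_{j+1}|<|D_j|$ or both sets are empty.
Hence $D$ is finite. Extending the $P_j$ arbitrarily, we get $D\in\K$.

Now let $B,C\in\K$ extend $A\in\K$, with $B\cap C=A$. The $j$-th layer
of $A$ is algebraically closed. By Neumann's lemma, the $j$-th layers
of $B$ and $C$ can be embedded in $\Gamma$ over it so that their images
have no other element in common. Doing this for all $j$ makes
$B\cup C$ an admissible structure, which extends to a member of $\K$.
\end{proof}

Fra\"{\i}ss\'e's construction now gives a countable structure $M_0$
which is the union of a chain from $\K$ and satisfies:
\begin{itemize}
\item[$(\ast)$] If $A\subseteq M_0$ belongs to $\K$, then every
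  admissible extension of $A$ embeds in $M_0$ over $A$.
\end{itemize}
Let $\Gamma_j$ be the $j$-th layer of $M_0$.

\begin{lemma}\label{tower}
\begin{enumerate}
\item Each $\Gamma_j$ is isomorphic to $\Gamma$.
\item $M_0$ is $\omega$-categorical.
\item Let $Y,Z\subseteq S_{j+1}$ be infinite sets, definable with
  parameters in $\Gamma_j$ and in $\Gamma_{j+1}$ respectively. Then
  $Y\cap Z$ meets both $P_{j+1}$ and its complement.
\end{enumerate}
\end{lemma}
\begin{proof}
1. Let $A\subseteq M_0$ belong to $\K$. Any finite extension of its
$j$-th layer inside $\Gamma$ is the $j$-th layer of an admissible
extension of $A$, since the new elements can be placed arbitrarily in
the adjacent layers. Now use $(\ast)$ and back and forth.

2. By $(\ast)$, isomorphisms between members of $\K$ contained in $M_0$
extend to automorphisms. Given a finite tuple, take its algebraic
closure successively in $\Gamma_0,\Gamma_1,\ldots$. By
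Lemma~\ref{gamma}, the step in $\Gamma_j$ adds no element of $S_j$, and
beyond the last sort of the tuple the sizes decrease strictly until
they reach $0$. The result is a member of $\K$. Since $\Gamma$ is
$\omega$-categorical, its size and the index of its last non-empty
sort are bounded in terms of the sequence of sorts of the tuple. There
are only finitely many such structures up to isomorphism. So
$\Aut(M_0)$ has finitely many orbits on each finite product of sorts.

3. Choose $A\subseteq M_0$ in $\K$ containing the parameters, and
choose $y\in Y\setminus A$ and $z\in Z\setminus A$. Extend $A$ by one
element of sort $S_{j+1}$ which behaves like $y$ in the $j$-th layer
and like $z$ in the next one. This extension is admissible, whether or
not we put the element into $P_{j+1}$. Apply $(\ast)$ and quantifier
elimination in $\Gamma$.
\end{proof}

We write $N_j\subseteq S_{j+1}$ for the set of nodes of $\Gamma_j$.
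Every $t\in N_j$ has its circle $Q_t$, and we add finite covers of all
these circles.

Cut $Q_t$ at some point to obtain a linear order. Order
$\wt Q_t=\ZZ\times Q_t$ lexicographically and put $\tau(n,q)=(n+1,q)$.
The quotient
\[C_k(t)=\wt Q_t/\langle\tau^{2^k}\rangle\]
carries a dense circular order and the map $\tau$. There are natural
projections $C_{k+1}(t)\to C_k(t)$, and $C_0(t)=Q_t$.

\begin{defi}\rm
$M^\ast$ is obtained from $M_0$ by adding, for all $j$ and $k$, the
disjoint union of the $C_k(t)$, $t\in N_j$, as a new sort. The new
structure consists of the map to $N_j$, the circular orders on its
fibres, the maps $\tau$, the projections, and the map sending a node
$t$ and a leaf $x>t$ to $d_t(x)\in C_0(t)$. The points at which the
circles were cut are not named. Let $T^\ast$ be the theory of
$M^\ast$.
\end{defi}

\begin{cor}\label{categorical}
$T^\ast$ is $\omega$-categorical.
\end{cor}
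\begin{proof}
An isomorphism $Q_t\to Q_{t'}$ of circular orders lifts to an order
isomorphism $\wt Q_t\to\wt Q_{t'}$ which commutes with $\tau$. So every
automorphism of $M_0$ extends to $M^\ast$. Each new sort maps onto an
imaginary sort of $M_0$ with fibres of a fixed finite size. Hence there
are still only finitely many orbits on each finite product of sorts.
\end{proof}

\section{Small expansions of $T^\ast$}
\label{section:expansions}

From now on $T$ is a complete theory which interprets $T^\ast$, for
example an expansion of $T^\ast$. We work in $\Mon\eq$, where $\Mon$
is a monster model of $T$, and we keep the notation $S_j$, $N_j$,
$Q_t$, $C_k(t)$ for the interpreted structure. Definability refers to
$T$ unless a layer is specified. Lemma~\ref{delta}(2) and
Lemma~\ref{tower}(3) remain true here, since they hold in every
countable model of $T^\ast$.

A subset of a circular order is \emph{dense} if it meets every arc.

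\begin{defi}\rm
A node $t$ is \emph{cut} if for some $k$ there is a $t$-definable
equivalence relation on $C_k(t)$ with finitely many classes, one of
which is not dense.
\end{defi}

\begin{lemma}\label{arcs}
Suppose that every $t\in N_j$ is cut. Then there are non-empty
families $\J_t$ of arcs of $Q_t$, uniformly $0$-definable in
$t\in N_j$, such that no two arcs from $\J_t$ cover $Q_t$.
\end{lemma}
\begin{proof}
Let the equivalence relation $E$ on $C_k(t)$ witness that $t$ is cut.
Call an arc $I$ of $C_k(t)$ \emph{uniform} if every $E$-class which
meets $I$ is dense in $I$. Subarcs of uniform arcs are uniform. Every
arc has a uniform subarc, namely any subarc which meets as few classes
as possible.

An arc of $Q_t$ has $2^k$ lifts to $C_k(t)$. Let $\J_t$ consist of the
arcs all of whose lifts are uniform. By shrinking an arbitrary arc
$2^k$ times we see that $\J_t$ is not empty.

Suppose that $J,J'\in\J_t$ cover $Q_t$. Then $J'$ contains the closed
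interval complementary to $J$. So the lifts of $J$ and $J'$, taken
alternately, form a cyclic chain of uniform arcs covering $C_k(t)$ in
which consecutive members overlap. A class which meets one member of
the chain is dense in it, and therefore meets the next member. Hence
every class is dense in $C_k(t)$, a contradiction.

Finally, fix $k$, $n$ and a formula $E(x,y,z)$. That $E(x,y,t)$
witnesses that $t$ is cut, with at most $n$ classes on $C_k(t)$, is a
first-order condition on $t$. By compactness finitely many such
conditions cover $N_j$. Using for each $t$ the first one which holds,
we obtain a uniform definition of $\J_t$.
\end{proof}

\begin{prop}\label{uncut}
If all nodes are cut, then $T$ has $2^{\aleph_0}$ types of pairs from
$S_0$ over $\emptyset$. In particular, if $T$ is small, some node is
not cut.
\end{prop}
\begin{proof}
Choose the families $\J_t$ by Lemma~\ref{arcs}. We define partial
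functions $F_j\colon S_j^2\to S_{j+1}^2$. Given distinct $x,y\in S_j$,
compute in $\Gamma_j$
\[t=x\wedge y,\qquad a=d_t(x),\qquad b=d_t(y).\]
If some $J\in\J_t$ encloses $a,b$, put
\[F_j(x,y)=\bigl(t,\mu_J(a,b)\bigr).\]
This does not depend on $J$. Indeed, if $J'\in\J_t$ also encloses
$a,b$, there is a point $c\notin J\cup J'$, and
$\mu_J(a,b)=\mu(a,b,c)=\mu_{J'}(a,b)$. The functions $F_j$ are
$0$-definable.

Let $\varphi_j(x,y)$ say that $F_j\circ\cdots\circ F_0(x,y)$ is defined
and that its first entry belongs to $P_{j+1}$. It suffices to show
that for every $n$ and every $\eta\subseteq\{0,\ldots,n\}$ there is a
pair which, for $j\leq n$, satisfies $\varphi_j$ if and only if
$j\in\eta$.

For $j=n,n-1,\ldots,0$ we choose a node $t_j\in N_j$, an arc
$J_j\in\J_{t_j}$ and a pair $a_j,b_j$ enclosed by $J_j$. Writing
$w_j=\mu_{J_j}(a_j,b_j)\in S_{j+1}$, we require:
\begin{enumerate}
\item $t_j\in P_{j+1}$ if and only if $j\in\eta$.
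\item If $j<n$, then $t_j$ and $w_j$, as leaves of $\Gamma_{j+1}$, lie
  above $t_{j+1}$ in the directions $a_{j+1}$ and $b_{j+1}$
  respectively.
\end{enumerate}
For $j<n$, let $Z$ and $Z'$ be the sets of leaves above $t_{j+1}$ in
these two directions. For $j=n$, let $Z=Z'=S_{n+1}$. In both cases $Z$
and $Z'$ are infinite and definable with parameters in $\Gamma_{j+1}$.

By Lemma~\ref{tower}(3) there is $t_j\in N_j\cap Z$ satisfying 1. Take
any $J_j\in\J_{t_j}$ and let $Y$ be the set of values of $\mu_{J_j}$.
It is infinite by Lemma~\ref{delta}(2). It is definable in $\Gamma_j$
from $t_j$ and two leaves representing the endpoints of $J_j$. A
second application of Lemma~\ref{tower}(3) gives $w_j\in Y\cap Z'$,
and we choose $a_j,b_j$ with $\mu_{J_j}(a_j,b_j)=w_j$.

Finally take $x,y\in S_0$ above $t_0$ in the directions $a_0$ and
$b_0$. Then $F_0(x,y)=(t_0,w_0)$. By 2, we have
$F_{j+1}(t_j,w_j)=(t_{j+1},w_{j+1})$ for $j<n$. By 1, the pair $(x,y)$
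is as required.
\end{proof}

\section{Lascar groups and subgroups of small index}
\label{section:lascar}

We recall some definitions from~\cite{CLPZ}. For an imaginary $t$, the
group $\AutL(\Mon/t)$ is generated by the automorphisms which fix
pointwise some $M\prec\Mon$ with $t\in M\eq$. The group
$\AutKP(\Mon/t)$ consists of the automorphisms over $t$ which fix all
classes of all bounded equivalence relations type-definable over $t$.
The quotient
\[\Gal_0(T/t)=\AutKP(\Mon/t)/\AutL(\Mon/t)\]
is the closure of the identity in the Lascar group
$\Aut(\Mon/t)/\AutL(\Mon/t)$. The theory $T$ is \emph{$G$-compact over
$t$} if $\Gal_0(T/t)$ is trivial.

Kim~\cite{Kim} proved that in a small theory finite tuples with the
same strong type have the same Kim--Pillay type (see also~\cite{KN}).
Kim--Pillay types are determined by finite subtuples, and naming $t$
preserves smallness. So we have:

\begin{lemma}[Kim]\label{kim}
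If $T$ is small, then $\AutKP(\Mon/t)=\Aut(\Mon/\acl\eq(t))$.
\end{lemma}

Let $t$ be a node. A \emph{thread} is a sequence $a=(a_k)_{k<\omega}$
such that $a_k\in C_k(t)$ and $a_{k+1}$ projects to $a_k$. All its
entries are algebraic over $a_0$.

For $k\geq1$ and $x,y\in C_k(t)$, let $\delta_k(x,y)$ be the unique
$i\in\ZZ/2^k\ZZ$ such that $y$ lies in the half-open interval
$[\tau^ix,\tau^{i+1}x)$. The $\delta_k$ are definable and compatible
with the projections. So two threads $a,b$ determine
\[\delta(a,b)=\bigl(\delta_k(a_k,b_k)\bigr)_{k\geq1}\in\ZZ_2.\]

\begin{lemma}\label{rho}
The formula $\rho(g)=\delta(a,ga)+\ZZ$ defines a homomorphism
\[\rho\colon\Aut(\Mon/t)\to\ZZ_2/\ZZ\]
which does not depend on the thread $a$ and vanishes on
$\AutL(\Mon/t)$.
\end{lemma}
\begin{proof}
First consider $M^\ast$. For $x,y\in\wt Q_t$ let $\wt\delta(x,y)$ be
the integer $i$ with $\tau^ix\leq y<\tau^{i+1}x$. The number
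$\wt\delta(x,z)-\wt\delta(x,y)-\wt\delta(y,z)$ is $0$ or $1$. It does
not change when $\tau$ is applied to one of the arguments, so it
depends only on the images of $x,y,z$ in $Q_t$. Modulo $2^k$ these are
first-order statements about the $\delta_k$, so they hold in $\Mon$
too. Thus $\bar\delta=\delta+\ZZ$ satisfies
\[\bar\delta(a,c)=\bar\delta(a,b)+\bar\delta(b,c)\]
for all threads $a,b,c$. It is also invariant under $\Aut(\Mon/t)$.
Hence
\begin{align*}
\bar\delta(b,gb)&=\bar\delta(b,a)+\bar\delta(a,ga)+\bar\delta(ga,gb)
  =\bar\delta(a,ga),\\
\bar\delta(a,gha)&=\bar\delta(a,ga)+\bar\delta(ga,gha)
  =\rho(g)+\rho(h).
\end{align*}
If $t\in M\eq$, then $M\eq$ contains the entries of a thread. So
$\rho$ vanishes on every automorphism which fixes $M$ pointwise.
\end{proof}

\begin{lemma}\label{threads}
Suppose that $t$ is not cut. For every thread $a$ and every
$z\in\ZZ_2$ there is a thread $b$ with $\delta(a,b)=z$ which has the
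same type as $a$ over $\acl\eq(t)$.
\end{lemma}
\begin{proof}
We need a thread $b$ such that, for all $k\geq1$,
$\delta_k(a_k,b_k)=z\bmod2^k$ and $b_k$ is equivalent to $a_k$ under
every $t$-definable finite equivalence relation. By pulling back along
the projections, finitely many of these conditions follow from the
conditions for a single $k$ and a single equivalence relation. The
class of $a_k$ is dense, so it meets the arc
$(\tau^ia_k,\tau^{i+1}a_k)$, where $i=z\bmod2^k$. Now apply
compactness.
\end{proof}

\begin{theorem}\label{main}
Let $T$ be a complete theory which interprets $T^\ast$.
\begin{enumerate}
\item If $T$ is small, there is a node $t$ such that $\Gal_0(T/t)$
  maps onto $\ZZ_2/\ZZ$. In particular $T$ is not $G$-compact over $t$.
\item If $T$ is $\omega$-categorical with countable model $M$, then an
  open subgroup of $\Aut(M)$ maps onto $\ZZ_2/\ZZ$, and $\Aut(M)$ has
  $2^{2^{\aleph_0}}$ subgroups of countable index.
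\end{enumerate}
\end{theorem}
\begin{proof}
By Proposition~\ref{uncut} there is a node $t$ which is not cut.

1. By Lemma~\ref{threads}, $\rho$ maps $\Aut(\Mon/\acl\eq(t))$ onto
$\ZZ_2/\ZZ$. Now use Lemmas~\ref{kim} and~\ref{rho}.

2. We may assume that $M\prec\Mon$ and $t\in M\eq$. Computed with
threads in $M\eq$, $\rho$ is a homomorphism on the open subgroup
$\Aut(M/t)$. Given $z\in\ZZ_2$, take threads $a,b$ as in
Lemma~\ref{threads}. Since $M$ is saturated, after applying an
automorphism of $\Mon$ over $t$ we may assume that $a_0,b_0\in M\eq$.
Then all entries of $a$ and $b$ belong to $M\eq$, and the structures
$(M,t,a)$ and $(M,t,b)$ are elementarily equivalent.

Their theory is $\omega$-categorical. Indeed, on each finite product
of sorts there are only finitely many $a_0$-definable equivalence
relations. Hence there are only finitely many types over
$\acl\eq(a_0)$, and this set contains $t$ and the entries of $a$. So
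some $g\in\Aut(M/t)$ maps $a$ to $b$, and $\rho(g)=z+\ZZ$.

The group $\ZZ_2/\ZZ$ is divisible, because $\ZZ_2=\ZZ+2\ZZ_2$ and odd
integers are units in $\ZZ_2$. Its torsion subgroup is countable. The
quotient by the torsion subgroup is therefore a $\QQ$-vector space of
dimension $2^{\aleph_0}$. It has $2^{2^{\aleph_0}}$ hyperplanes. Their
preimages have countable index in $\Aut(M/t)$, and so in $\Aut(M)$.
\end{proof}

A countable structure $M$ has the \emph{small index property} if every
subgroup of $\Aut(M)$ of index less than $2^{\aleph_0}$ is open.

\begin{cor}\label{onesorted}
There is a countable one-sorted $\omega$-categorical structure $M$
with the following properties.
\begin{enumerate}
\item Every small expansion of the theory of $M$ fails to be
  $G$-compact over some imaginary element.
\item No $\omega$-categorical expansion of $M$ has the small index
  property.
\item No $\omega$-categorical expansion of $M$ has an automorphism
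  group which has ample generics or is amenable.
\end{enumerate}
\end{cor}
\begin{proof}
By \cite[Corollary~3.2]{CPZ}, any many-sorted $\omega$-categorical
theory can be interpreted in a one-sorted $\omega$-categorical theory.
Apply this to $T^\ast$, using Corollary~\ref{categorical}, and let $M$
be the countable model. Every expansion still interprets $T^\ast$. So
1 and 2 follow from Theorem~\ref{main}, since a Polish group has at
most $2^{\aleph_0}$ open subsets.

Ample generics imply the small index property~\cite{KR}. Finally, let
$M'$ be an $\omega$-categorical expansion with $\Aut(M')$ amenable.
Then the open subgroup $\Aut(M'/t)$ is amenable for every imaginary
$t$. By~\cite{KP}, an $\omega$-categorical structure with amenable
automorphism group has a $G$-compact theory. Applied to $M'$ with $t$
named, this contradicts 1.
\end{proof}

\noindent\textbf{Remark.} The same proof applies to any
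$\omega$-categorical structure which interprets $M$. By a construction
of Hrushovski there is such a structure in a finite language, and
hence one which is a graph (see \cite[Sections~7.4 and~5.5]{Ho}). So
$M$ can be taken to be a graph.

\end{document}
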